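\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\hfill$\Box$\end{trivlist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\bf 1}}

\title{Exponential TSP Neighbourhoods:\\ One Half Cannot Be Beaten}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent A neighbourhood for the Asymmetric Travelling Salesman Problem is a set of tours on $n$ cities that is chosen before the weights are known. Sarvanov and Doroshko (1981) found a neighbourhood of $\lfloor n/2\rfloor!$ tours that can be searched in polynomial time. Deineko and Woeginger (2000) asked whether $1/2$ can be replaced by a larger constant. We prove that it cannot, unless ${\rm NP}\subseteq{\rm P/poly}$. This holds for weights in $\{0,1\}$, and even if the algorithm may return any tour that is at least as good as all tours of the neighbourhood. The previous upper bound, due to Gutin and Yeo (2003), was $(n-k)!$ for every fixed $k$.
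\end{abstract}

\section{Introduction}

An instance of the Asymmetric Travelling Salesman Problem (ATSP) is a weighting of the arcs of the complete digraph on $n$ cities. The task is to find a \emph{tour}, i.e.\ a directed Hamilton cycle, of minimum weight. For arbitrary weights no approximation ratio can be guaranteed unless ${\rm P}={\rm NP}$, so heuristics are measured against other benchmarks.

One classical benchmark is the average weight of a tour. For symmetric weights, Vizing \cite{Viz} matched it in polynomial time, and Gutin and Patel \cite{GutPat} showed that beating it by $k$ is fixed-parameter tractable. The other is the best tour in a large \emph{neighbourhood} $F_n$, that is, a set of tours fixed in advance \cite{GutYeoZve}. Say that an algorithm \emph{dominates} the sequence $(F_n)$ if it always returns a tour that is no heavier than any member of $F_n$. An algorithm that searches $F_n$ for its lightest member certainly does so.

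For even $n$, fix the cities in the even positions of the tour and let the others be permuted freely. This gives $(n/2)!$ tours, and the best one is found by solving an assignment problem \cite{SarDor}. Later constructions gain only a factor $2^{O(n)}$; see \cite{Gut,GutYeoZve}. Deineko and Woeginger \cite{DeiWoe} asked whether some neighbourhood of $\lfloor\alpha n\rfloor!$ tours, with $\alpha>1/2$, can be searched in polynomial time. We show that the answer is negative.

\begin{theorem}\label{th:main}
Let $\alpha>1/2$, and for every sufficiently large $n$ let $F_n$ be a set of at least $\lfloor\alpha n\rfloor!$ tours on $n$ cities. If a polynomial-time algorithm dominates $(F_n)$ on all $\{0,1\}$-weightings, then ${\rm NP}\subseteq{\rm P/poly}$.
\end{theorem}

Nothing is assumed about $F_n$ except its size. We therefore need a structural result which finds a hard problem inside every large family of tours.

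A \emph{template} is a disjoint union $T$ of two bipartite graphs $T_1,T_2$, together with pairwise disjoint \emph{sextuples} of edges, each having three edges in $T_1$ and three in $T_2$. Its \emph{size} is its number of vertices and edges. A perfect matching of $T$ is \emph{valid} if it contains at most five edges of each sextuple, and \emph{sparse} if it contains at most one.

\begin{theorem}\label{th:main2}
For every $\eps>0$ there are $\eta>0$ and a polynomial-time algorithm with the following property. For large $n$ and every set $F$ of at least $n^{(1/2+2\eps)n}$ tours on $n$ cities, there is a random string $s$ of length $n^{O(1)}$ such that, given $s$ and a template $T$ of size at most $n^\eta$, the algorithm outputs a $\{0,1\}$-weighting satisfying:
\begin{itemize}
\item[{\rm (a)}] if some tour has weight $0$, then $T$ has a valid perfect matching;
\item[{\rm (b)}] if $T$ has a sparse perfect matching, then with probability at least $1/2$ some tour in $F$ has weight $0$.
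\end{itemize}
\end{theorem}

\medskip\noindent{\bf Related work}
Deineko and Woeginger \cite{DeiWoe} conjectured that no polynomially searchable neighbourhood contains a constant proportion of all tours. Assuming ${\rm NP}\not\subseteq{\rm P/poly}$, Gutin and Yeo \cite{GutYeo} proved this and obtained the bound $(n-k)!$ for every fixed $k$. The situation is quite different if the dominated tours may depend on the weights: a proportion $1/2-o(1)$ of all tours can then be dominated in polynomial time (see \cite{KuhOstPat} for this and for hardness results in that setting). Non-uniform hardness of optimising over an arbitrary large range was used in mechanism design by Papadimitriou, Schapira and Singer \cite{PSS}, by means of the VC-dimension.

Several of our tools are borrowed. Passing to a spread subfamily is standard in work on sunflowers \cite{ALWZ}. Lemma~\ref{le:gibbs} is a variant of correlation rounding \cite{RagTan} and of the decomposition of low-complexity Gibbs measures \cite{Aus}, and we use it in the spirit of the container method \cite{BMS,SaxTho}. We also use expander decomposition \cite{KVV} and the hardness of Label Cover \cite{ALMSS,Raz}.

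\medskip\noindent{\bf Organisation}
Section~\ref{se:notation} fixes notation and Section~\ref{se:overview} outlines the argument. Sections~\ref{se:stable}--\ref{se:sites} construct the parts of a gadget, which are assembled in Section~\ref{se:structure} to prove Theorem~\ref{th:main2}. Theorem~\ref{th:main} is deduced in Section~\ref{se:hard}.

\section{Notation and Terminology}\label{se:notation}

Most of the proof takes place on $N$ cities, where $N\to\infty$. We write a tour as $\pi=x_1\cdots x_N$, starting from a fixed city, and call the indices \emph{positions}. Each city $u$ has a \emph{tail} $u^+$ and a \emph{head} $u^-$. We identify the arc $uz$ with the edge $u^+z^-$, so a tour is a perfect matching between tails and heads. A \emph{star} at $v$ is a directed path $bva$.

We assume that $\eps$ is small, and use constants
\[
\eps\gg\xi\gg\delta\gg\gamma\gg\lambda\gg\eta>0,
\]
each sufficiently small in terms of the previous one, with $1/\xi$ an integer. The values of $\delta,\gamma,\lambda$ are picked from a finite list in Section~\ref{se:sites}; no object constructed before that point depends on the choice. Put
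\[
L:=(\ln N)^2,\qquad d:=N^{1/2+\eps/2},\qquad \tau:=N^{-\gamma}.
\]
We write $f\lesssim g$ for $f\le g(\ln N)^{O(1)}$. A quantity is \emph{small} if it is $o(N/\ln N)$. Relative entropy is denoted by $\KL$. If $\pi$ is random, a random variable $Z$ is \emph{light} if its mutual information with $\pi$ is at most $N^{1-0.9\gamma}$.

Given a power of two $\ell$, we cut the positions into consecutive \emph{windows} of length $\ell$. We write $\F_q$ for the sequence of cities before position $q$ in its window. Every \emph{forward} notion has a \emph{backward} version, obtained by reversing all tours. When necessary we distinguish them by superscripts $+$ and $-$.

A \emph{sample} retains each window and each city independently with probability $\tau$. It \emph{reveals} the part of $\pi$ inside each retained window and the star of $\pi$ at each retained city. Up to $N^{\gamma/20}$ samples, with what they reveal, form a light variable.

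Consider a measure of total mass $\Lambda$ on configurations, each involving at most $30$ \emph{atoms} (windows or cities). Keep a configuration if all its atoms are retained, and divide its weight by the probability of this event. The resulting \emph{estimate} of $\Lambda$ is unbiased. If the configurations involving any one atom have weight at most $\zeta$, then summing over pairs with a common atom shows that its variance is at most
\begin{equation}\label{eq:var}
30\,\tau^{-30}\Lambda\zeta .
\end{equation}
The same bound holds if one atom of each configuration is of a further kind, called a \emph{mark}. A mark is retained with probability $\tau s$, where $s\le1$ depends on the mark, and the configurations involving it must have weight at most $\zeta s$.

\section{Overview}\label{se:overview}

{\bf The gadget} Degree constraints alone allow a weighting to simulate a perfect matching problem. To forbid a sextuple we use a \emph{site}. This consists of three cities $v_1,v_2,v_3$ and three long forced paths, called \emph{pipes}, which six further arcs would close into a subtour $v_1S_1v_2S_2v_3S_3v_1$. Sites are joined by alternating paths, called \emph{links}. Part (a) of Theorem~\ref{th:main2} is then immediate. The difficulty is to choose the gadget so that the intended solutions lie in $F$.

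\medskip\noindent{\bf The exponent one half} After contracting some arcs, we may assume that any $k$ arcs lie in at most a proportion $N^{-(1/2+\eps)k}$ of the tours. This has two consequences. First, the arcs split into expanders of degree well above $\sqrt N$, in which links are easy to route. Secondly, many cities are hard to predict both from the past and from the future of the tour. Such a city can be attached to the end of one pipe or to the start of another.

\medskip\noindent{\bf Virtual and real arcs} We take the pipes from a random tour $\pi\in F$. The other arcs are \emph{virtual}: they are drawn from the distributions that predict $\pi$. We arrange that light information hardly changes these predictions. We then show that a set of virtual arcs lying in no tour of $F$ could be replaced, a few arcs at a time, by a set of arcs of $\pi$ lying in no tour of $F$. This is absurd.

\section{A stable distribution}\label{se:stable}

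Let $F$ be as in Theorem~\ref{th:main2}. Take a maximal set $A_0$ of arcs that lies in at least $n^{-(1/2+\eps)|A_0|}|F|$ of its tours. There are at least $n^{\eps n}$ such tours, so contracting $A_0$ turns them into tours on $N\ge\eps n$ cities. From now on $F$ denotes this contracted family and $\mu_0$ the uniform distribution on it. By maximality,
\begin{equation}\label{eq:spread}
\mu_0(A\subseteq\pi)\le N^{-(1/2+\eps)|A|}\quad\text{for every set $A$ of arcs.}
\end{equation}
It suffices to construct weightings of the contracted digraph. They lift to the original one by giving weight $0$ to $A_0$ and weight $1$ to the arcs that disappear in the contraction without lying in $A_0$.

Let $h_q^+(v):=\mu_0(x_q=v\mid x_1,\dots,x_{q-1})$. For $0\le j\le1/\xi$, cut the positions into consecutive \emph{$j$-blocks} of length $\ell_j:=2^{\lceil j\xi\log_2N\rceil}$, the last one possibly shorter. Let $H_j^+(q,v)$ be the sum of $h^+_{q'}(v)$ over the positions $q'\le q$ in the $j$-block of $q$. Define $h^-_q$ and $H_j^-$ by reversal. Let $e_j^\pm$ be the largest multiple $e\le2$ of $\xi^2$ with $H_j^\pm(q,x_q)\le N^{-e}$. The list of all $e_j^\pm$ is the \emph{type} of position $q$ in $\pi$. There are $O(1)$ types.

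An \emph{observation} is a pair $(X,Y)$ of finitely valued functions of $\pi$ and of independent randomness, where $Y$ takes $N^{O(1)}$ values. We call $X$ the \emph{context} and $Y$ the \emph{content}.

\begin{lemma}\label{le:gibbs}
Given a distribution $\bar\mu$ on $F$, $O(\ln N)$ observations and $K\ge1$, there is a distribution $\mu\le e^{B}\bar\mu$, with $B\lesssim N/K$, such that for each observation and every distribution $\mu'\ll\mu$,
\[
\E_{\mu'}\KL\big(\mu'(Y\mid X)\,\|\,\mu(Y\mid X)\big)\le (K/N)\,\KL(\mu'\|\mu).
\]
\end{lemma}
\begin{proof}
A \emph{predictor} $g$ specifies a probability kernel $g(y\mid X)$ for each observation. Let $\phi_g(\pi)$ be the sum, over the observations, of $\E[-\ln g(Y\mid X)\mid\pi]$. By compactness we may choose $g$ to maximise $z(g):=\E_{\bar\mu}\exp(-N\phi_g/K)$. Put $\mu:=\bar\mu\exp(-N\phi_g/K)/z(g)$. The uniform predictor shows that $-\ln z(g)\lesssim N/K$, which gives the first assertion.

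Let $g'$ consist of the conditional laws under $\mu'$. The definition of $\mu$, maximality and Jensen's inequality give
\begin{align*}
\KL(\mu'\|\mu)&=\KL(\mu'\|\bar\mu)+(N/K)\E_{\mu'}\phi_g+\ln z(g),\\
\ln z(g)&\ge\ln z(g')\ge-\KL(\mu'\|\bar\mu)-(N/K)\E_{\mu'}\phi_{g'}.
\end{align*}
Hence $(K/N)\KL(\mu'\|\mu)\ge\E_{\mu'}(\phi_g-\phi_{g'})$, which is the sum over the observations of $\E_{\mu'}\KL(g'\|g)$. Taking $\mu'=\mu$ shows that $g$ consists of the conditional laws under $\mu$.
\end{proof}

We use the following observations and their backward versions, for every window length $\ell$. The city $u$ and the position $q$ are uniformly random.
\begin{itemize}
\item[(O1)] The context is $u$. The content is the star at $u$, the position of $u$ and the type of that position.
\item[(O2)] The context is $(q,\F_q)$. The content is $x_q$, $x_{q+1}$ and the type of $q$.
\item[(O3)] The context is $(q,\F_q,a)$, where $a$ is drawn from the distribution $g_q^1$ defined below. The content is $x_q$ and the predecessor and position of $a$.
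\end{itemize}
Let $D:=\exp(\sqrt{\ln N})$. Apply Lemma~\ref{le:gibbs} to $\mu_0$ and (O2) with $K=D$, obtaining $\mu_1$, and put $g_q^1(a):=\mu_1(x_{q+1}=a\mid\F_q)$. Then apply it to $\mu_1$ and all the observations with $K=D^2$, obtaining $\mu$. \emph{From now on $\pi$ has distribution $\mu$.} We have $\mu\le\exp(N/\sqrt D)\mu_0$. By Pinsker's inequality, both
\begin{equation}\label{eq:close}
\sum_q\E\|\Pp(x_q=\cdot\mid x_1,\dots,x_{q-1})-h_q^+\|_1
\quad\text{and}\quad
\sum_q\E\|\Pp(x_{q+1}=\cdot\mid\F_q)-g^1_q\|_1
\end{equation}
are small. For the first sum use the chain rule for $\KL(\mu\|\mu_0)$, and for the second use the conclusion of the lemma for $\mu_1$.

For any of our observations, let $Y^*$ be a \emph{virtual} content: a fresh draw from $\mu(Y\mid X)$.

\begin{lemma}\label{le:replace}
Let $Z$ be light and independent of $(X,Y)$ given $\pi$, and let $\Phi\ge0$.
\begin{itemize}
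\item[{\rm (a)}] $|\E\Phi(Z,X,Y^*)-\E\Phi(Z,X,Y)|\le N^{-\gamma/3}\max\Phi$.
\item[{\rm (b)}] If $\E\Phi(Z,X,Y^*)^2\le N^{\gamma/10}$, then $\E\Phi(Z,X,Y^*)\le\E\Phi(Z,X,Y)+2N^{-\gamma/10}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), use Lemma~\ref{le:gibbs} with $\mu'=\mu(\cdot\mid Z)$, average over $Z$ and apply Pinsker's inequality. For (b), apply (a) to $\min(\Phi,N^{\gamma/5})$.
\end{proof}

Write $p(\cdot)$ for the probability that $\pi$ contains a given arc or star. Form the bipartite graph of arcs with $0<p\le1/d$, weighted by $p$. As long as possible, do one of the following:
\begin{itemize}
\item delete the edges at a vertex whose weighted degree is positive but less than $1/L$;
\item delete the edges leaving a set $U$ that contains at most half of the vertices of a component, if they weigh less than $|U|/L^2$.
\end{itemize}
The final components are the \emph{pieces} and their edges are the \emph{piece arcs}. Let $P$ be the transition matrix of the weighted random walk on the non-trivial pieces. A step along an arc $e$ has probability at most $Lp(e)\le L/d$. Let $\rho$ be the distribution proportional to degree on one side of a piece.

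A star is \emph{admissible} if it consists of piece arcs and has $p\le N^{-1-\eps}$. A city is \emph{admissible} if its star in $\pi$ is admissible with probability at least $1/2$.

\begin{lemma}\label{le:pieces}
The expected number of inadmissible stars in $\pi$ is small, and so is the number of inadmissible cities. If $u,z$ lie in the same non-trivial piece and $t\ge t_0:=\lceil L^5\rceil$ has the right parity, then $P^t(u,z)=(1\pm N^{-2})\rho(z)$.
\end{lemma}
\begin{proof}
Let $k=\lceil N/L\rceil$. At most $d$ arcs with a given tail have $p>1/d$. By \eqref{eq:spread}, the $\mu_0$-probability that $\pi$ has $k$ such arcs is at most $\binom Nkd^kN^{-(1/2+\eps)k}\le e^{-k}$. Any $3k$ stars of a tour include $k$ arc-disjoint ones. So the $\mu_0$-probability of $3k$ stars with $p>N^{-1-\eps}$ is at most $\binom NkN^{(1+\eps)k}N^{-(1+2\eps)k}\le e^{-k}$. Under $\mu$ both probabilities are at most $e^{-k/2}$.

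Deletions of the first kind remove weight at most $2N/L$. Charging the others to $U$ shows that they remove at most $2N\log_2(2N)/L^2$. This proves the first statement. Each piece has conductance at least $L^{-2}$, so its second eigenvalue is at most $1-L^{-4}/2$ \cite{SinJer}. Its spectrum is symmetric, and the second statement follows.
\end{proof}

The \emph{class} of a city $v$ is the set of cities $v'$ such that $v'^-$ lies in the piece of $v^-$ and $v'^+$ lies in the piece of $v^+$. These two pieces are the \emph{in-piece} and the \emph{out-piece} of the class.

\section{Junctions}\label{se:junctions}

We now choose the window length and the cities that will join the pipes. Call a position $q$ (forward) \emph{regular} if $\Pp(x_q=v\mid x_1,\dots,x_{q-1})\le2h_q^+(v)$ holds for the city $v$ occupying it. By \eqref{eq:close}, the expected number of other positions is small.

\begin{lemma}\label{le:junction}
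There are a window length $\ell\in[N^{\eps/4},N^{1-\eps/5}]$, numbers $\beta^\pm\le N^{-\eps/4}$ and a type, whose positions we call \emph{junctions}, with the following properties.
\begin{itemize}
\item[{\rm (a)}] $\beta^+\beta^-\le N^{-\eps/3}\ell/N$.
\item[{\rm (b)}] Given $\F_q$, any city occupies a regular junction at or after $q$ in the window of $q$ with probability at most $2\beta^+$. The backward version holds with $\beta^-$.
\item[{\rm (c)}] Let $u_i(W,v)$ be the probability that $v$ occupies a junction in the $i$-th half of the window $W$, and let $\beta:=\min(\beta^+,\beta^-)$. There are weights $0\le\omega(W,v)\le\min(u_1,u_2,2\beta)$, on complete windows, of total $\Omega$ with $N/\ln N=O(\Omega)$, such that for every class $C$ the sum $k(W,C):=\sum_{v\in C}\omega(W,v)$ is either zero or at least $\max\{N^{\eps/4},|C|\ell/(NL)\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that sets $U_q$ are determined by $x_1,\dots,x_{q-1}$ and that always $\sum_qh_q^+(U_q)=O(N^{1-\xi/3})$. By \eqref{eq:close}, the expected number of $q$ with $x_q\in U_q$ is small, and we call the condition defining $U_q$ \emph{rare}. For a $j$-block $B$ put $h(B,v):=\sum_{q\in B}h^+_q(v)$. Then
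\begin{equation}\label{eq:hazard}
\sum_vh(B,v)=|B|\qquad\text{and}\qquad\sum_{q\in B}h_q^+(v)\one[H^+_j(q,v)\le x]\le x .
\end{equation}
The same remarks apply backwards.

\smallskip\noindent\emph{The type and the scale.}
By \eqref{eq:hazard}, the condition $H_j^\pm<N^{-\xi}\ell_j/N$ is rare. So is $H_j^\pm<N^{-2\xi}H_{j+1}^\pm$: take $x=N^{-2\xi}h(B',v)$ for each of the at most $2N^\xi$ $j$-blocks in a $(j+1)$-block $B'$.

By \eqref{eq:spread}, $\mu$ has entropy at least $(1/2+\eps-o(1))N\ln N$. Given the past and $e_0^+$, the city $x_q$ has at most $N^{\min(1,e_0^++\xi^2)}$ possible values. By the chain rule, $\min(1,e_0^++\xi^2)$ has average at least $1/2+\eps-o(1)$, and likewise for $e_0^-$. So an expected proportion at least $\eps/3$ of the positions have $e_0^++e_0^-\ge1+\eps$. Hence there is a type, taken by a constant expected proportion of the positions, with
\[
e_0^++e_0^-\ge1+\eps,\qquad e_j^\pm\le1-j\xi+\xi,\qquad e_{j+1}^\pm\ge e_j^\pm-3\xi\qquad\text{for all }j.
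\]
Put $\Delta_j:=e_j^++e_j^--(1-j\xi)$. Then $\Delta_0\ge\eps$, $\Delta_{1/\xi}\le2\xi$ and $\Delta_{j+1}\ge\Delta_j-5\xi$. Fix the first $j$ with $\Delta_{j+1}<\eps/2$, and let $\beta^\pm:=N^{-e^\pm_{j+1}}$. We have $e_{j+1}^\pm\ge\Delta_{j+1}-\xi\ge\eps/4$, which also gives $\ell_{j+1}\le N^{1-\eps/5}$. For every power of two $\ell\in[\ell_j,\ell_{j+1}]$, (a) follows from $\Delta_{j+1}\ge\eps/2-5\xi$, and (b) follows from \eqref{eq:hazard}.

\smallskip\noindent\emph{The two halves.}
As $\Delta_j>\Delta_{j+1}$, in one of the two directions all junctions satisfy $H_j\le N^{-\xi/3}H_{j+1}$. For each city $v$ and $(j+1)$-block, choose the $j$-block inside it in which $v$ is most likely to occupy a junction. By \eqref{eq:hazard}, it is rare for $v$ to occur in a chosen block with $H_j\le N^{-\xi/3}H_{j+1}$. So these maximum probabilities have a small sum.

In a binary tree with non-negative numbers on its leaves, the sum minus the maximum is at most $\sum\min(\text{left sum},\text{right sum})$, taken over the internal nodes. Apply this to each city and each complete $(j+1)$-block, with the $j$-blocks as leaves. We find a power of two $\ell\in(\ell_j,\ell_{j+1}]$ for which $\sum_{W,v}\min(u_1,u_2)$ is at least a constant times $N/\ln N$. Put $\omega:=\min(u_1,u_2,2\beta)$. By (b), the cap $2\beta$ causes only a small loss.

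\smallskip\noindent\emph{The classes.}
Put $m^\pm:=N^{e_0^\pm-e_j^\pm-\xi^2}$, so that $m^+m^-\ge\ell_jN^{\eps/2-6\xi}$. Junctions satisfy $h^\pm\le H_j^\pm/m^\pm$. Consider the following condition on $(q,v)$: $h_q^+(v)\le H_j^+(q,v)/m^+$, and $q$ is among the first $m^+N^{-\xi}$ positions of its $j$-block $B$ for which $x_{q-1}^+$ lies in the piece of $v^-$. For given $B$ and $v$, these positions have total $h^+$ at most $N^{-\xi}h(B,v)$, so the condition is rare.

Together with Lemma~\ref{le:pieces}, this shows the following, apart from a small expected number of junctions. The in-piece of the city at a junction occurs at least $m^+N^{-\xi}$ times in its $j$-block, so it is one of at most $\ell_jN^\xi/m^+$ pieces. The same holds for out-pieces with $m^-$. Thus the junctions of a $j$-block lie in at most $\ell_jN^{-\eps/3}$ classes.

The resulting list of pairs $(W,C)$ has $O(N^{1-\eps/3})$ entries, so it is light. By Lemma~\ref{le:replace}(a) for (O1), the expected $\omega$-weight outside the list is small. Hence the pairs with $k(W,C)<N^{\eps/4}$ have small total weight. Those with $k(W,C)<|C|\ell/(NL)$ have total weight at most $N/L$. Setting $\omega$ to zero on both kinds gives (c). Finally $\ell\ge N^{\eps/4}$, because $k(W,C)\le\ell$.
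\end{proof}

\section{Sites}\label{se:sites}

We first construct the ends of the pipes. We describe forward ends, which lie in the second half of a window. Backward ends lie in the first half and are defined by reversal.

Let $g_q(v,a):=\Pp(x_q=v,x_{q+1}=a\mid\F_q)$, with marginals $g_q(v)$ and $g_q(\cdot,a)$. For $q$ in the second half of $W$ put
\[
\kappa^0_q(v,a):=\frac{\omega(W,v)}{u_2(W,v)}\,\Pp(x_q=v,\ x_{q+1}=a,\ q\text{ is a junction}\mid\F_q)\le g_q(v,a),
\]
where $0/0=0$. Write $\kappa^0_W(v)$ for the sum over $q$ and $a$, and $\kappa^0_W(C)$ for the further sum over $v\in C$. Lemma~\ref{le:replace}(a), applied to (O2) and then to (O1), shows that for light $Z$ and $0\le\Phi\le2$,
\begin{equation}\label{eq:mean}
\Big|\E\sum_{W,v}\Phi(Z,W,v)\big(\kappa^0_W(v)-\omega(W,v)\big)\Big|\quad\text{is small.}
\end{equation}
At most $N^{1-\eps/4}$ pairs have $k(W,C)>0$, so the list of signs of $\kappa_W^0(C)-k(W,C)$ is light. Therefore
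\begin{equation}\label{eq:class}
\E\sum_{W,C}|\kappa^0_W(C)-k(W,C)|\quad\text{is small.}
\end{equation}

\begin{lemma}\label{le:stop}
Let $q$ range over a half-window, and let $f_q\ge0$ be determined by $\F_q$. If always $\E[\sum_{q'\ge q}f_{q'}\mid\F_q]\le b$, then discarding the terms $f_q$ with $\sum_{q'\le q}f_{q'}>Lb$ loses at most a proportion $1/L$ of $\E\sum_qf_q$.
\end{lemma}
\begin{proof}
The loss is at most $(Lb)^{-1}\E\sum_{q'}f_{q'}\sum_{q\ge q'}f_q$. Now condition on $\F_{q'}$.
\end{proof}

Let $f_q(v)$ be the probability, given $\F_q$, that $x_q=v$ and $q$ is a regular junction. Let $\Gamma_q$ be the set of admissible cities $v$ such that $x_{q-1}v$ is a piece arc, $f_q(v)\ge g_q(v)/L$, and $\sum_{q'\le q}f_{q'}(v)\le2L\beta^+$. At the first and last position of the half-window, put $\Gamma_q:=\emptyset$ instead. By Lemmas~\ref{le:pieces}, \ref{le:junction}(b) and~\ref{le:stop}, the expected $\kappa^0$-weight of triples $(q,v,a)$ with $v\notin\Gamma_q$ is small. Moreover, for every $v$ and $W$ we always have
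\begin{equation}\label{eq:good}
\sum_{q}g_q(v)\one[v\in\Gamma_q]\lesssim\beta^+ .
\end{equation}
In particular, given $\F_q$, the probability that $x_{q'}=v\in\Gamma_{q'}$ for some $q'\ge q$ in $W$ is $\lesssim\beta^+$.

Obtain $\kappa^1$ from $\kappa^0$ by discarding $(q,v,a)$ if $v\notin\Gamma_q$, or if the $\kappa^0$-weight of the class $C$ of $v$ up to and including position $q$ exceeds $2k(W,C)$. By \eqref{eq:class} the expected loss is small, and
\begin{equation}\label{eq:cap}
\kappa_W^1(v)\lesssim\beta^+,\qquad\kappa^1_W(C)\le2k(W,C).
\end{equation}

A triple $(q,v,a)$ describes how a pipe ending at $x_{q-1}$ can continue with $va$. We also need a continuation that avoids $v$. Say that $a$ \emph{follows at} $q'$ if $x_{q'}\in\Gamma_{q'}$, $x_{q'+1}=a$ and $x_{q'}a$ is a piece arc. Let $\psi_q(a)$ be the probability, given $\F_q$, that $a$ follows at some $q'\ge q$ in $W$. Call $a$ \emph{remote} (at $q$) if $\psi_q(a)\le N^{-\delta}$, and \emph{near} if $\psi_q(a)\ge N^{-\lambda}$.

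We now fix the constants. Take $10^5$ permissible triples $(\delta,\gamma,\lambda)$ with disjoint intervals $[\lambda,\delta]$. Choose one for which the triples $(q,v,a)$ with $a$ neither remote nor near have expected $\kappa^0$-weight at most $2\cdot10^{-5}\Omega$, in both directions together.

Define a distribution $G_q^0(\cdot\mid a)$, given $\F_q$, as follows.
\begin{itemize}
\item If $a$ is remote, it is the law of $c=x_q$ conditioned on $x_q\in\Gamma_q$.
\item If $a$ is near, it is the joint law of $c=x_q$ and the predecessor $y$ of $a$, conditioned on the event that $x_q\in\Gamma_q$ and $a$ follows at some $q'\ge q$ in $W$.
\end{itemize}
In the first case there is no $y$; in the second $y=c$ is possible. A \emph{forward end} is a tuple $(q,v,a,c,y)$.

Below, some estimates will fail with probability $\exp(-N^{c})$ for a constant $c>0$. All our weights are $N^{O(1)}$, so we ignore these events.

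\begin{lemma}\label{le:ends}
Let $Z_0$ be a sample with what it reveals. There are $\kappa_q\le\kappa^1_q$ and $G_q\le G^0_q$, determined by $\F_q$ and $Z_0$, such that the \emph{weights} $\kappa_q(v,a)G_q(c,y\mid a)$ of the forward ends have expected total at least $(1-10^{-4})\Omega$, and for all cities $x\ne x'$:
\begin{itemize}
\item[{\rm (a)}] If $\kappa_q(v,a)>0$, then $va$ is a piece arc, $G_q^0(\cdot\mid a)$ is obtained by conditioning on an event of probability at least $N^{-4\lambda}$, and $\kappa_q(\cdot,a)\le2g_q^1(a)$.
\item[{\rm (b)}] $G_q(c=x\mid a)$ and $G_q(y=x\mid a)$ are at most $N^{-\delta}$.
\item[{\rm (c)}] The ends in which $x$ is $c$, $y$ or a remote $a$ have weight $\lesssim N^{-\delta}$ in each window, and $\lesssim N^{9\lambda}$ in all.
\item[{\rm (d)}] The ends with $(c,y)=(x,x')$ have weight at most $N^{-\delta}$. Those with $(v,a)=(x,x')$ have weight at most $2\theta^+$, where $\theta^+:=N^{\eps/20}\max(\beta^+,N^{-1/2})$.
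\end{itemize}
The bounds that concern only $v$ and $a$ also hold without the factor $G_q$.
\end{lemma}
\begin{proof}
We discard weight in several steps. First discard the triples with $a$ neither remote nor near. All further expected losses will be small.

Discard $(q,v,a)$ if $va$ is not a piece arc, if $g_q(\Gamma_q)<1/L$, if $g_q(\cdot,a)>2g^1_q(a)$, or if $\sum_{q'\le q}g_{q'}(\cdot,a)>L$. The loss is small by Lemma~\ref{le:pieces}, \eqref{eq:close} and Lemma~\ref{le:stop}.

Next discard $(q,v,a)$ if $a$ is near and the conditioning event has probability below $N^{-4\lambda}$. To bound the loss, fix $a$ and $W$, and let $M_q$ be the martingale $\Pp(a\text{ follows somewhere in the half-window}\mid\F_q)$. At an offending position we have $M_q\ge N^{-\lambda}$ and $g_q(\Gamma_q)\ge1/L$, while
\[
\E\big[M_{q+1}\one[x_q\in\Gamma_q]\mid\F_q\big]\le N^{-4\lambda}+g_q(a)\one[a\in\Gamma_q]\le2N^{-4\lambda}.
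\]
So $M_{q+1}\le N^{-\lambda}/2$ with conditional probability at least $1/(2L)$, and the conditional variance is $\gtrsim N^{-2\lambda}$. The expected sum of the conditional variances is at most $\Pp(a\text{ lies in }W)$. Each offending position carries weight at most $N^{-4\lambda}$ for $a$. The total loss is therefore $\lesssim N^{1-2\lambda}$. Now (a) holds, and (b) follows from \eqref{eq:good}.

We turn to the bounds for one window. For $c$ use (a) and \eqref{eq:good}. For remote $a$, stopping at the first position at which $a$ is remote shows that Lemma~\ref{le:stop} applies with $b=N^{-\delta}$. For $y=x$, the expected weight from position $q$ onwards, given $\F_q$, is at most
\[
N^{4\lambda}\,\E\Big[\sum_{q''\ge q}\one[x_{q''}=x\in\Gamma_{q''}]\sum_{q'\le q''}\kappa_{q'}(\cdot,x_{q''+1})\Bigm|\F_q\Big]\lesssim N^{4\lambda}\beta^+,
\]
since the inner sum is at most $L$. So Lemma~\ref{le:stop} applies again, and we discard from $G$ accordingly.

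Finally consider the following sums over all windows:
\begin{itemize}
\item[(i)] $\sum_qg_q(x)\one[x\in\Gamma_q]$;
\item[(ii)] the $\kappa$-weight of triples with remote $a=x$;
\item[(iii)] the weight of ends with $y=x$;
\item[(iv)] the $\kappa$-weight of triples with $(v,a)=(x,x')$.
\end{itemize}
Use the threshold $N^{5\lambda}$ in (i)--(iii) and $\theta^+$ in (iv). Call a city or arc \emph{heavy} if the estimate of its sum from $Z_0$ exceeds the threshold. One window contributes at most $N^{-\delta/2}$ times the threshold. By Chernoff's inequality, heavy items have sum at least half the threshold and the others have sum at most twice the threshold. So each kind has at most $2N^{1-5\lambda}$ heavy cities, or at most $2N/\theta^+$ heavy arcs. Discard the ends in which $c$, $a$, $y$ or $va$, respectively, is heavy.

The heavy sets are determined by $Z_0$. By Lemma~\ref{le:replace}(a), we may bound their expected sums using real contents instead, with an error $O(N^{1-\gamma/3+4\lambda})$. In (i) and (ii), (O2) gives at most $1$ for each heavy city; the weight lost in (i) is at most $N^{4\lambda}$ times as much. In (iii), (O3) gives at most $N^{4\lambda}L$ for each heavy city. In (iv), (O2) followed by (O1) gives at most $1/d$ for each heavy arc. All these losses are small.

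This proves (c) and the second part of (d). For the first part, use (i) and $G_q(x,x'\mid a)\lesssim N^{4\lambda}\beta^+g_q(x)\one[x\in\Gamma_q]$.
\end{proof}

For $v,v'$ in the same class $C$, put
\[
\nu(v,v'):=\sum_W\frac{\omega(W,v)\,\omega(W,v')}{k(W,C)},\qquad
m(v,v'):=\sum_W\frac{\kappa_W^{1-}(v)\,\kappa_W^{1+}(v')}{k(W,C)} .
\]
Call $(v,v')$ \emph{common} if $\nu(v,v')\ge1/(L|C|)$. The other pairs have total $\nu$ at most $N/L$. For a common pair, \eqref{eq:cap} and Lemma~\ref{le:junction} show that each term of $m$ is $\lesssim N^{-\eps/3}\nu$. Call a common pair \emph{allowed} if the estimate $\hat m$ of $m$ from $Z_0$ is at most $2\nu$. By Chernoff's inequality, allowed pairs have $m\le4\nu$.

For an allowed pair, a \emph{pipe} from $v$ to $v'$ consists of a window $W$, a backward end in $W$ with city $v$ at some position $r$, and a forward end in $W$ with city $v'$ at some position $q$. Its \emph{path} is $x_{r+1}\cdots x_{q-1}$. Its weight is the product of the weights of its ends, divided by $k(W,C)\nu(v,v')$. The pipes from $v$ to $v'$ have total weight $w(v,v')\le4$. For other pairs, $w:=0$.

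A \emph{home} is a pair $\chi=(W_0,C)$, chosen with probability $k(W_0,C)/\Omega$ independently of everything so far. Let $\omega_\chi$ be the distribution $\omega(W_0,\cdot)/k(W_0,C)$ on $C$. A \emph{site} consists of three \emph{junction cities} $v_1,v_2,v_3$ and a pipe from each to the next, cyclically. Its weight $\sigma_\chi$ is $\prod_i\omega_\chi(v_i)$ times the weights of its pipes. Let $\sigma:=\E_\chi\sigma_\chi$. Both measures depend on $\pi$ and $Z_0$.

\begin{lemma}\label{le:mass}
With probability at least $0.99$, the total mass of $\sigma_\chi$ is at least $1/2$.
\end{lemma}
\begin{proof}
Let $s(v,v')\in\{0,1\}$ be determined by $Z_0$. We claim that $|\E\sum s(m-\nu)|$ is small. Write $\sum sm=\sum_{W,v}\kappa^{1-}_W(v)\Phi(W,v)$, where
\[
\Phi(W,v):=\sum_{v'\in C}s(v,v')\kappa_W^{1+}(v')/k(W,C)\le2 .
\]
Retain each $(W,v')$ as a mark with probability $\tau\kappa_W^{1+}(v')$. The retained marks form a light variable, and they estimate each $\Phi(W,v)$ with variance at most $2N^{-\eps/4}/\tau$. Apply \eqref{eq:mean} to these estimates, truncated at $2$. This lets us replace $\kappa^{1-}$ by $\omega$ with a small error. A second application of \eqref{eq:mean} replaces $\kappa^{1+}$ by $\omega$, proving the claim.

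Over the common pairs, $\E\sum|\hat m-m|$ is small by \eqref{eq:var} and the Cauchy--Schwarz inequality. Apply the claim to the common pairs with $\hat m>\nu$, and to those with $\hat m\le\nu$. It follows that $\E\sum|m-\nu|$, over the common pairs, is small. So the pairs that are not allowed have small expected total $\nu$. By \eqref{eq:cap} and Lemma~\ref{le:ends},
\[
\E\sum\nu\max(1-w,0)\le5\cdot10^{-4}\Omega .
\]
Two independent draws from $\omega_\chi$ have joint law $\nu/\Omega$. So the mass of $\sigma_\chi$ falls short of $1$ by at most $15\cdot10^{-4}$ in expectation. Markov's inequality completes the proof.
\end{proof}

We now attach further edges to a site. Its \emph{terminals} are the six vertices $v_i^\pm$ and two vertices for each end. For a forward end these are $c^-$, and $a^-$ if $a$ is remote or $y^+$ if $a$ is near. All terminals lie in the in-piece or out-piece of $C$.

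Each terminal is joined by a random piece arc, its \emph{relay}, to a vertex called its \emph{port}. The two relays at a junction city, or at a city $c=y$, are drawn together: they form a star drawn from $p$, conditioned to be admissible. Every other relay is an independent step of $P$. From each port we take one more independent step of $P$, its \emph{stub}. We include these draws in $\sigma_\chi$ and $\sigma$.

A \emph{state} declares at most one of the six ends to be \emph{on} and the others \emph{off}. In a given state the site \emph{uses} the following arcs:
\begin{itemize}
\item the paths of its pipes;
\item at a forward end, $x_{q-1}v$ and $va$ if it is on, and otherwise $x_{q-1}c$ and, for near $a$, also $ya$ (and symmetrically at a backward end);
\item the relay of each terminal not covered by these arcs, and the stub of each terminal that is covered.
\end{itemize}
The arcs in the last item fall into \emph{probes}: stubs, single relays and stars. The \emph{address} of a probe is the city from which it was drawn. The atoms of the site are its three windows and the addresses of its probes. Note that a used relay has as its address a junction city, a remote $a$ at an off end, or $c$ or $y$ at the on end.

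\begin{lemma}\label{le:diffuse}
Fix a state.
\begin{itemize}
\item[{\rm (a)}] For every $\chi$, each atom takes any given value with $\sigma_\chi$-weight at most $N^{-\delta/2}$.
\item[{\rm (b)}] Each terminal or port takes any given value with $\sigma$-weight at most $N^{10\lambda-1}$. If one of the windows is also given, the weight is at most $N^{-1-\delta/2}$. The latter bound also holds for given values of two addresses.
\item[{\rm (c)}] The sites in which a specified end begins with $(q,v,a)$ have $\sigma$-weight $\lesssim\kappa_q(v,a)/N$. This bound gains a factor $N^{-\delta/2}$ if we also give the value of an atom other than $v$, $a$ and the window of that end. If instead we give the other end of the same pipe, it gains a factor $N^{-\delta/2}$ times the weight of that end.
\end{itemize}
Suppose that $G$ is replaced, at some off ends, by arbitrary kernels of mass at most $1$, with undefined relays given weight $0$. Then {\rm (a)} and {\rm (c)} still hold, and so do the bounds in {\rm (b)} that involve the address of a used relay.
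\end{lemma}
\begin{proof}
By Lemma~\ref{le:junction}(c), allowed pairs satisfy
\begin{equation}\label{eq:pipe}
\frac{\omega_\chi(v')}{k(W,C)\,\nu(v,v')}\lesssim\frac{\beta N}{\ell\,k(W,C)} .
\end{equation}
Fix $\chi$ and the first city $v$ of a pipe, and sum over $v'$ with weights $\omega_\chi(v')$. By \eqref{eq:pipe}, \eqref{eq:cap} and Lemma~\ref{le:ends}, the pipes with a given window have weight $\lesssim\beta\beta^-N/\ell$. Those with a given remote $a$ at the forward end have weight $\lesssim N^{9\lambda}\beta\beta^-N/\ell$. Those with a given $a$ at the backward end have weight $\lesssim\theta^-\beta N/\ell$. Those with a given $v'$ have weight at most $8\beta$. Since $\beta\le N^{-\eps/6}\sqrt{\ell/N}$ by Lemma~\ref{le:junction}(a), all four bounds are at most $N^{-\eps/10}$. The same holds if the last city is fixed. Any two pipes of a site share exactly one junction city, so:
\begin{itemize}
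\item[($*$)] Given $\chi$, and either one junction city of a pipe or the whole of another pipe, each value of its window, of its other junction city, or of a remote $a$ in it has relative weight $O(N^{-\eps/10})$.
\end{itemize}
Next, the $\sigma$-weight of the sites with a given pipe is
\begin{equation}\label{eq:marginal}
\lesssim\frac{\text{product of the weights of its two ends}}{N\,k(W,C)} .
\end{equation}
By \eqref{eq:cap}, the sites with a given end have weight $\lesssim1/N$ times the weight of that end. Given all the other ends, $c$ and $y$ take any value with weight at most $N^{-\delta}$. Given all the ends and all separately drawn relays, a port takes any value with probability $\lesssim1/d$. These facts, together with $k(W,C)\ge N^{\eps/4}$ and Lemma~\ref{le:ends}(c), give (a) and (c).

For (b), a junction city takes the value $x$ with weight $O(\sum_W\omega(W,x)/\Omega)\lesssim1/N$. The other terminals take it with weight $\lesssim N^{9\lambda-1}$, by Lemma~\ref{le:ends}(c). For a terminal and the window of its own pipe, use \eqref{eq:cap} and Lemma~\ref{le:ends}(c); for any other window use $(*)$. These bounds pass to the ports, because the relay kernels have column sums $\lesssim1$.

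It remains to consider two addresses. The bounds already given cover every pair except three kinds. For two remote cities $a$ in one pipe, use \eqref{eq:marginal} and Lemma~\ref{le:ends}(c). For $c\ne y$ at one end, use Lemma~\ref{le:ends}(d). For the two ports of one star, summing over its centre gives weight $\lesssim N\cdot N^{9\lambda-1}N^{-1-\eps}$.

For the last assertion, observe that the proofs of those bounds use only that $G$ has mass at most $1$ at the off ends.
\end{proof}

\section{The structural result}\label{se:structure}

\begin{proof}[Proof (of Theorem~\ref{th:main2})]
Draw $\pi$, $Z_0$ and a home $\chi=(W_0,C)$. Then draw $\lceil n^\eta\rceil$ sites independently, with relays but without stubs. For the $i$-th site take a new sample $Q_i$ and form the estimate of the measure $\sigma_\chi$ in which only the three windows count as atoms. If its mass is below $1/4$ the site \emph{fails}; otherwise we normalise the estimate and draw the site from it. This uses only $\chi$, $Z_0$ and what $Q_i$ reveals. Averaged over $Q_i$, the law of the site is at most $4\sigma_\chi$. By Lemmas~\ref{le:mass} and~\ref{le:diffuse}(a) and \eqref{eq:var}, with probability at least $0.98$ no site fails.

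On each side of the in-piece and of the out-piece of $C$, draw $\lceil3n^\eta\rceil$ independent \emph{free vertices} from $\rho$. Join each free vertex to every other free vertex and every port in its piece by an independent \emph{link}. A link is a walk of $P$ conditioned on its endpoints, of length $2t_0+5$ or $2t_0+6$ according to parity. The string $s$ records $A_0$, the sites, the free vertices and the links. Objects that depend on a failed site are taken to be empty.

\medskip\noindent\emph{The weighting.}
Call the two sides of $T$ tails and heads. Let $xx'$ be an edge of a sextuple, where $x$ is the tail if the edge is in $T_1$ and the head if it is in $T_2$. Replace it by a path $xz_1z_2z_3z_4x'$, and double the edge $z_3z_4$. Perfect matchings of the new graph correspond to those of $T$, with $z_2z_3$ used exactly when $xx'$ is.

Give each sextuple its own site. Identify its three edges $z_2z_3$ in $T_1$ with the arcs $x_{q-1}v$ of the forward ends, and its three in $T_2$ with the corresponding arcs of the backward ends. In each case $z_3$ belongs to the junction city. Identify all other vertices with their own free vertices, in the in-piece for $T_1$ and in the out-piece for $T_2$.

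At a forward end, replace $z_2z_1$ by the arc $x_{q-1}c$, the relay of $c^-$ and the link to $z_1$. Replace one copy of $z_3z_4$ by the relay of $v^-$ and the link to $z_4$. For the other copy, let $a,y$ belong to the \emph{backward} end with the same city $v$. Use the arc $av$, then $ay$ if $a$ is near, and then the relay of the terminal reached and the link to $z_4$. Treat backward ends symmetrically, and replace all remaining edges by links. All these paths join a tail to a head, so they have odd length. The resulting bipartite graph, with the arcs of the pipe paths added as isolated edges, is the \emph{gadget}.

If a site failed or two vertices of the gadget coincide, give every arc weight $1$. Otherwise give weight $1$ exactly to those arcs that meet a vertex of the gadget without being edges of it.

A tour of weight $0$ contains a perfect matching of the gadget, and so yields a perfect matching of $T$. If this contained a whole sextuple, the tour would contain a cycle through three pipes and their junction cities. Such a cycle has at most $3\ell<N$ cities. This proves (a).

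\medskip\noindent\emph{Feasibility.}
Fix a sparse perfect matching of $T$. It determines a state for every site. It also determines a perfect matching $\mathcal M$ of the gadget, in which each site uses exactly the arcs of its state, the stub at a port being the first edge of its link. Call a set of arcs \emph{feasible} if it lies in a tour of $F$. We show that $\mathcal M$ is infeasible with probability $o(1)$.

Split $\mathcal M$ into $J\lesssim n^\eta$ \emph{parts}, in the following order: single edges of links other than their first and last edges; single edges at free vertices; and the sets of arcs used by the sites. For $1\le t\le J$ take two new samples $R_t,R'_t$. Let $\K_t$ be the set of arcs of $\pi$ revealed by $R_1,R'_1,\dots,R_t,R_t'$, with $\K_0=\emptyset$. Let $I_t$ be the event that $\K_{t-1}$ together with the parts $t,\dots,J$ is infeasible. Then $I_1$ says that $\mathcal M$ is infeasible, and $I_{J+1}$ is impossible because $\pi\in F$. So it suffices to prove
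\begin{equation}\label{eq:step}
\Pp(I_t\setminus I_{t+1})\le N^{-\gamma/20}.
\end{equation}
Call a possible value of part $t$ \emph{bad} if it is infeasible together with $\K_{t-1}$ and the later parts. Let $D_t$ be the indicator that $I_{t+1}$ fails. The basic observation is that
\begin{equation}\label{eq:key}
\text{if a bad value lies in }\K_t,\text{ then }D_t=0 .
\end{equation}

\medskip\noindent{\bf Claim 1} Inequality \eqref{eq:step} holds if part $t$ is an inner edge of a link.
\begin{proof}[Proof (of Claim 1)]
Let the link be $y_0y_1\cdots$ and the edge $e=y_iy_{i+1}$. By reversibility we may assume that at least $t_0$ steps follow $y_{i+2}$. By Lemma~\ref{le:pieces}, the law of $y_0\cdots y_{i+2}$ is then at most twice that of an unconditioned walk from $y_0$. In particular $P^3(y_{i-1},y_{i+2})<N^{-1-\eps/4}$ has probability at most $2N^{-\eps/4}$, and we disregard this event. Let $V$ denote all the choices in the gadget other than $y_i,y_{i+1}$. Then
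\begin{equation}\label{eq:link}
\Pp(e\mid V)/p(e)\lesssim N^{1+\eps/4}/d^2=N^{-3\eps/4}.
\end{equation}

Let $Z$ consist of $Z_0$ and all our samples with what they reveal. It is light, and given $Z$ the gadget is independent of $\pi$. For an arc $e$ put
\[
\Phi(Z,e):=N\,\E\big[\Pp(e\mid V)\one[e\text{ is bad}]D_t\mid Z\big]/p(e).
\]
View $\Phi$ as a function of the arc leaving $u$ in (O1). Its virtual expectation is the probability that we must bound. Let $f$ be the law of $y_0$ given $Z$. The walk is a contraction in $\ell^2$ up to a factor $\lesssim1$, so the virtual second moment of $\Phi$ is $\lesssim N\,\E\sum_xf(x)^2$. If $y_0$ is a port, this is $\lesssim N^{20\lambda}$ by Lemma~\ref{le:diffuse}(b) and \eqref{eq:var}. If $y_0$ is free then $f\lesssim1/N$, because a class $C$ is chosen with probability at most $|C|/\Omega$.

By Lemma~\ref{le:replace}(b), our probability is at most $\E[MD_t]+2N^{-\gamma/10}$, where $M$ is the sum of $\Pp(e\mid V)/p(e)$ over the bad arcs of $\pi$. By \eqref{eq:link} there are at least $MN^{\eps/2}$ such arcs, and they are independent of $R_t$. So \eqref{eq:key} gives $\E[MD_t]\le\E[M\exp(-\tau MN^{\eps/2})]\le N^{-\eps/2}/\tau$.
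\end{proof}

The remaining parts involve only the first and last edges of links. By Lemma~\ref{le:pieces}, at a cost $O(1/N)$ in total variation we may take these to be independent steps of $P$ from the endpoints. The remaining parts are then drawn independently, given $\pi$, $Z_0$ and $\chi$.

Given $\chi$, the edge at a free vertex has law $p(e)$ divided by the total weight of its piece. This weight is at least $d/L^2$, and the unconditional law is $\lesssim p(e)/N$. So the proof of Claim~1 applies to these parts too.

\medskip\noindent{\bf Claim 2} Inequality \eqref{eq:step} holds if part $t$ belongs to a site.
\begin{proof}[Proof (of Claim 2)]
Let $Z$ be as in Claim~1, but omit the sample $Q_i$ of this site. Add to it independent randomness that generates the later parts for every possible home. Then badness and $D_t$ are determined by $Z$ and $\chi$. Averaging over $Q_i$, we see that it suffices to bound $4S$, where
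\[
S:=\E\big[D_t\,\sigma_\chi(\text{bad sites})\big].
\]

We change the measure $\sigma_\chi$ by making the virtual arcs real. To make a probe real is to use the corresponding arcs of $\pi$ at its address, instead of drawing them. To make an off end real is to replace the draw from $G$ by $c=x_q$ and, for near $a$, the predecessor $y$ of $a$ in $\pi$. In the near case we give weight $0$ unless $a$ lies after $q$ in the window. We treat first the stubs, then the off ends, and then the used relays. With this order, the bounds of Lemma~\ref{le:diffuse} that are needed at each step are still available. We show that each step changes $S$ into a number $S'$ with
\begin{equation}\label{eq:real}
S\le N^{5\lambda}\big(S'+2N^{-\gamma/10}\big).
\end{equation}

\emph{A probe.} Its law at an address $u$ is $\lesssim$ that of the virtual content in (O1), and no other used arc depends on it. Let $\Phi$ be $N$ times the weight of the bad sites with this address and a given content, multiplied by $D_t$ and averaged over $\chi$. Apart from $Z$, each term of $\Phi$ depends on $\pi$ only through its three windows and the stars at the addresses already made real. Estimate $\Phi$ with a new sample for these atoms. The estimate $\hat\Phi$ is a function of a light variable, $u$ and the content. It is unbiased for both virtual and real contents. By Lemma~\ref{le:diffuse}(b) and \eqref{eq:var}, its virtual second moment is $O(N^{20\lambda})$. Lemma~\ref{le:replace}(b) gives \eqref{eq:real}.

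\emph{An off end.} Suppose it is a forward end. By Lemma~\ref{le:ends}(a), $G$ is at most $N^{4\lambda}$ times the law of the virtual content in (O3). Define $\Phi$ as before for given $q$, $a$ and content, summing over $v$ and dividing by $g^1_q(a)$. By Lemmas~\ref{le:ends}(a) and~\ref{le:diffuse}(c), $\Phi\lesssim1$.

The path of this pipe, and the real arcs at its backward end, are determined by $\F_q$ and the choice of that end. The \emph{weight} of the backward end, however, depends on the rest of the window. We therefore treat backward ends as marks, retaining each with probability $\tau$ times its weight. (The factor $G$ is omitted if that end has already been made real.) The expected number of retained marks is at most $\tau N$, so they form a light variable, and the unknown weight cancels in the estimate. The other atoms to be sampled are the other two windows and the addresses of the stubs. By Lemma~\ref{le:diffuse}(c) and \eqref{eq:var}, the estimate has second moment $\lesssim1$. Again Lemma~\ref{le:replace}(b) gives \eqref{eq:real}.

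After at most $30$ steps, every arc is real except the two arcs at the on end, if there is one. It remains to show that now $S=O(N^{-\gamma/10})$. Let $M$ be the current weight of the bad sites for the home $\chi$. It does not depend on $R_t$ or $R_t'$. Let $\hat M$ be its estimate from $R_t$, where we sample all the atoms except the window of the on end. By Lemma~\ref{le:diffuse}(a) and \eqref{eq:var},
\[
S=\E[MD_t]\le\E[\hat MD_t]+N^{-\delta/5}.
\]
If no end is on, then $\hat MD_t=0$ by \eqref{eq:key} and we are done.

\emph{The on end.} Suppose it is a forward end. Write $\E[\hat MD_t]$ as the virtual expectation of a function of the context and the content $(v,a)$ in (O2), using $\kappa_q\le g_q$. Treat the backward end of the same pipe as a mark, as above. To bound the second moment, drop $D_t$ and the condition of badness, and average over $R_t$ and the marks. Lemma~\ref{le:diffuse}(c) and \eqref{eq:var} give a bound $\lesssim1$, since neither $v$ nor $a$ is now an address. So
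\[
\E[\hat MD_t]\le\E[M'D_t]+2N^{-\gamma/10}.
\]
Here $M'$ is obtained from $\hat M$ by setting $(v,a)=(x_q,x_{q+1})$ and replacing $\kappa_q$ by $\kappa_q/g_q$.

Let $M'_W$ be the contribution to $M'$ of the sites whose on end lies in $W$. Let $n_W$ be the sum of $(\kappa_q/g_q)(x_q,x_{q+1})$ over the positions of $W$ with $x_q\in C$. By \eqref{eq:pipe} and \eqref{eq:cap},
\[
M'_W\lesssim\tau^{-30}\,\frac{\beta\beta^-N}{\ell}\cdot\frac{n_W}{k(W,C)} .
\]
The terms of $n_W$ lie in $[0,1]$, and their conditional means given $\F_q$ sum to at most $2k(W,C)$. Treating odd and even $q$ separately, the exponential moment bound gives $n_W\le20k(W,C)$ except with probability $2\exp(-N^{\eps/4})$. So we may assume that $M'_W\le N^{-\eps/4}$ for every $W$.

Thus at least $M'N^{\eps/4}$ windows have $M'_W>0$. If one of them is retained by $R'_t$, then all the arcs of some bad site lie in $\K_t$, and $D_t=0$. Hence
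\[
\E[M'D_t]\le\E[M'\exp(-\tau M'N^{\eps/4})]\le N^{-\eps/4}/\tau .
\]
Together with \eqref{eq:real} and $\lambda\ll\gamma$, this proves the claim.
\end{proof}

\noindent\emph{Distinctness.}
Suppose that $\mathcal M$ is feasible and two vertices of the gadget coincide. Then the two edges of $\mathcal M$ covering them are the same arc. We check that such a repetition has probability $o(1)$.

An edge of a link contains an inner vertex $y_i$. Given all other choices, $y_i$ takes any one value with probability $\lesssim1/(d^2P^2(y_{i-1},y_{i+1}))$. As in Claim~1, this has expectation $\lesssim N/d^2=N^{-\eps}$. So the edge is unlikely to lie in $\pi$ or to equal a specified other edge. A relay lies in $\pi$, or equals a specified arc of an end or a separately drawn relay, with probability $\lesssim1/d$.

By $(*)$ and Lemma~\ref{le:diffuse}(a), the window of one pipe is unlikely to equal the window of another, or to contain the tail of an arc at one of its ends. An arc at an end does not lie on the path of its own pipe, because $v$, $c$ and $y$ do not occur in $\F_q$. Finally, arcs at two different ends are unlikely to coincide. This follows from Lemma~\ref{le:ends}(b) if one of the ends is off. Otherwise they belong to different sites, and it follows from $\omega_\chi\le2\beta$.

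There are $\lesssim n^{2\eta}$ such events, each of probability $O(N^{-\delta/2})$. Thus, with probability at least $0.98-o(1)$, no site fails, the vertices of the gadget are distinct, and some tour of $F$ contains $\mathcal M$. This tour has weight $0$, which proves (b).
\end{proof}

\section{Hardness}\label{se:hard}

An instance of \textsc{Label Cover} is a bipartite graph together with a map $f_{uz}:[K]\to[K]$ for each edge $uz$, where $u$ is on the left. A labelling $\phi$ of the vertices satisfies $uz$ if $f_{uz}(\phi(u))=\phi(z)$. For a suitable constant $K$, it is NP-hard to distinguish instances in which all edges can be satisfied from those in which at most a proportion $1/31$ can \cite{ALMSS,Raz}. The next reduction uses the familiar device of testing several labellings for agreement, as in \cite{Fei}.

\begin{lemma}\label{le:template}
It is NP-hard to distinguish templates with a sparse perfect matching from templates with no valid perfect matching.
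\end{lemma}
\begin{proof}
For each $i\in[6]$ and left vertex $u$, take two vertices joined by $K$ internally disjoint paths $\Pi(i,u,a)$, $a\in[K]$, of a sufficiently large odd length. A perfect matching uses the odd-numbered edges on exactly one of these paths, and so selects a label $\phi_i(u)$. Every selection is possible. Let $T_1$ be the union of these graphs for $i\le3$, and $T_2$ the union of the others.

Consider a right vertex $z$, neighbours $u_1,\dots,u_6$ of $z$ (not necessarily distinct), and labels $a_1,\dots,a_6$ such that the values $f_{u_iz}(a_i)$ are pairwise distinct. For each such choice, form a sextuple from a previously unused odd-numbered edge of each path $\Pi(i,u_i,a_i)$. The template has polynomial size.

If $\phi$ satisfies all the edges, then taking every $\phi_i$ equal to $\phi$ gives a sparse matching. Conversely, consider a valid matching. For each $z$, the six sets $\{f_{uz}(\phi_i(u)):u\text{ adjacent to }z\}$ have no system of distinct representatives. So one of them has at most five elements. Some index $i$ has this property for right vertices that meet at least a sixth of all edges. Use $\phi_i$ on the left, and give each of these right vertices its most frequent value. This satisfies a proportion at least $1/30$ of the edges.
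\end{proof}

\begin{proof}[Proof (of Theorem~\ref{th:main})]
Choose $\eps>0$ with $1/2+2\eps<\alpha$, so that Theorem~\ref{th:main2} applies to $F_n$ for large $n$. There are at most $2^n$ templates of size at most $n^\eta$. By a union bound, there are $n+1$ values of $s$ such that, for every such template with a sparse perfect matching, at least one of them gives weight $0$ to a tour in $F_n$. We use these strings as advice.

Given a template of size $m$, let $n=\lceil m^{1/\eta}\rceil$. Run the dominating algorithm on the $n+1$ weightings, and accept if it ever returns a tour of weight $0$. We accept every template with a sparse perfect matching. By Theorem~\ref{th:main2}(a), we accept no template without a valid one. Lemma~\ref{le:template} now gives ${\rm NP}\subseteq{\rm P/poly}$.
\end{proof}

\section{Concluding Remarks}

Our weightings are asymmetric. If the algorithm only has to handle symmetric weights, the method gives a weaker bound.

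\begin{corollary}
Let $\alpha>3/4$. Unless ${\rm NP}\subseteq{\rm P/poly}$, no polynomial-time algorithm for the symmetric TSP dominates families of at least $\lfloor\alpha n\rfloor!$ Hamilton cycles of $K_n$ for all large $n$.
\end{corollary}
\begin{proof}
Let $n=2N$. Orient each cycle and take every second arc. Some set $A$ of $N$ arcs arises from at least $N^{(2\alpha-1-o(1))N}$ cycles, and contracting it turns these into directed tours on $N$ cities. Given a $\{0,1\}$-weighting $w$ on these cities, weight $K_n$ as follows. Edges of $A$ get weight $0$. The edge from the last vertex of the $i$-th arc of $A$ to the first vertex of the $j$-th, for $i\ne j$, gets $1+w(ij)$. All other edges get $2$. The Hamilton cycles of weight at most $N$ correspond exactly to the tours of $w$-weight $0$. Since $2\alpha-1>1/2$, the proof of Theorem~\ref{th:main} applies, with $A$ added to the advice.
\end{proof}

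We have not determined the threshold in this case. The obstacle is that the two edges at a city of an undirected cycle cannot be controlled separately.

\begin{problem}
Is the threshold also $1/2$ for symmetric weights?
\end{problem}

\begin{thebibliography}{99}
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, Proof verification and the hardness of approximation problems, \emph{J. ACM} 45 (1998), 501--555.
\bibitem{Aus} T. Austin, The structure of low-complexity Gibbs measures on product spaces, \emph{Ann. Probab.} 47 (2019), 4002--4023.
\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.
\bibitem{DeiWoe} V. G. Deineko and G. J. Woeginger, A study of exponential neighborhoods for the Travelling Salesman Problem and for the Quadratic Assignment Problem, \emph{Math. Program.} 87 (2000), 519--542.
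\bibitem{Fei} U. Feige, A threshold of $\ln n$ for approximating set cover, \emph{J. ACM} 45 (1998), 634--652.
\bibitem{Gut} G. Gutin, Exponential neighbourhood local search for the traveling salesman problem, \emph{Comput. Oper. Res.} 26 (1999), 313--320.
\bibitem{GutPat} G. Gutin and V. Patel, Parameterized TSP: Beating the average, arXiv:1408.0531.
\bibitem{GutYeo} G. Gutin and A. Yeo, Upper bounds on ATSP neighborhood size, \emph{Discrete Appl. Math.} 129 (2003), 533--538.
\bibitem{GutYeoZve} G. Gutin, A. Yeo and A. Zverovitch, Exponential neighborhoods and domination analysis for the TSP, in \emph{The Traveling Salesman Problem and its Variations}, Kluwer, 2002.
\bibitem{KVV} R. Kannan, S. Vempala and A. Vetta, On clusterings: good, bad and spectral, \emph{J. ACM} 51 (2004), 497--515.
\bibitem{KuhOstPat} D. K\"uhn, D. Osthus and V. Patel, A domination algorithm for $\{0,1\}$-instances of the travelling salesman problem, arXiv:1401.4931.
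\bibitem{PSS} C. Papadimitriou, M. Schapira and Y. Singer, On the hardness of being truthful, \emph{Proc. FOCS} 2008, 250--259.
\bibitem{RagTan} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proc. SODA} 2012, 373--387.
\bibitem{Raz} R. Raz, A parallel repetition theorem, \emph{SIAM J. Comput.} 27 (1998), 763--803.
\bibitem{SarDor} V. I. Sarvanov and N. N. Doroshko, The approximate solution of the traveling salesman problem by a local algorithm with scanning neighborhoods of factorial cardinality in cubic time (in Russian), \emph{Software: Algorithms and Programs} 31, Minsk, 1981, 11--13.
\bibitem{SaxTho} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992.
\bibitem{SinJer} A. Sinclair and M. Jerrum, Approximate counting, uniform generation and rapidly mixing Markov chains, \emph{Inform. and Comput.} 82 (1989), 93--133.
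\bibitem{Viz} V. G. Vizing, Values of the target functional in a priority problem that are majorized by the mean value (in Russian), \emph{Kibernetika} 5 (1973), 76--78.
\end{thebibliography}

\end{document}
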